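\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\st}{\operatorname{st}}
\newcommand{\co}{\operatorname{co}}

\begin{document}
\title[Occurrence of the trivial representation]{Occurrence of the trivial
representation in rank-selected homology of the partition lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the multiplicity $b_S(n)$ of the trivial representation in
the homology of the rank-selected partition lattice $\Pi_n^S$ is positive. For
every $S$, we show that $b_S(n)$ counts Andr\'e permutations which, read as
cycles, have descent set $S$. This answers a question of Sundaram. We then give
linear inequalities in the gaps of $S$ which decide positivity except near half
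of the vertices of a cube, and our bounds on the distance to these vertices are
attained. On the remaining sets, deciding whether $b_S(n)>0$ is NP-complete. We
also show that a vanishing theorem of Hanlon and Hersh is false as stated, and
we correct it.
\end{abstract}
\maketitle

\section{Introduction}

The symmetric group $S_n$ acts on the lattice $\Pi_n$ of partitions of
$[n]=\{1,\dots,n\}$, and hence on the subposet $\Pi_n^S$ of partitions with rank
in a given set $S\subseteq[n-2]$. Since $\Pi_n$ is Cohen--Macaulay, $\Pi_n^S$
has reduced homology only in top degree. Let $\beta_S$ be the representation on
this homology, over $\mathbb C$, and let $b_S(n)$ be the multiplicity of the
trivial representation in $\beta_S$. Stanley [St] asked for which $S$ this
multiplicity vanishes.

Recall that the {\bf support} of a chain is its set of ranks. Let $\alpha_S$ be
the permutation representation on chains of support $S$, and let $f_S$ be its
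number of orbits. By [St],
\begin{equation}\label{flag}
\alpha_S=\sum_{T\subseteq S}\beta_T,\qquad\text{so}\qquad
f_S=\sum_{T\subseteq S}b_T(n).
\end{equation}
Thus the numbers $b_S(n)$ form the flag $h$-vector of the quotient complex
$\Delta(\Pi_n)/S_n$. Their sum is the Euler number $E_{n-1}$.

Hanlon [Ha] proved that $b_{[1,i]}(n)=0$ for $1\le i\le n-2$, and Sundaram [Su1]
found further vanishing families by means of symmetric functions. Hersh [He]
constructed an intricate partitioning of $\Delta(\Pi_n)/S_n$, which yields a
combinatorial interpretation of $b_S(n)$. The closest work to ours is that of
Hanlon and Hersh [HH]. Write
\[
S=[1,i]\cup\{j_1<\dots<j_l\},\qquad i,l\ge0,\quad j_1>i+1 .
\]
Their main statements about $b_S(n)$ are the following.
\begin{enumerate}
\item If $i\le l$, then $b_S(n)>0$ [HH, Theorems 2.1 and 2.2].
\item If $b_S(n)>0$, then some chain of support $\{j_1,\dots,j_l\}$ has, in its
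least element, $i+1$ nontrivial blocks from distinct orbits of the stabilizer of
the chain [HH, Theorem 3.3].
\item The converse of (2) holds under an additional ``non-equal block
condition'' [HH, Theorem 3.1].
\end{enumerate}
The cases between (2) and (3) were left open. It turns out that (2) is itself
false; see Example~\ref{counter}.

We first give a rule which is valid for every $S$ (Theorem~\ref{rule}). We then
look for conditions that can be read directly from $S$. For these we set aside
$S=[1,n-2]$, which is covered by Hanlon's theorem, and use the following
coordinates.

\begin{defn}
Put $m=l+1$, $j_0=i+1$, $j_m=n-1$ and $v=n-2i-3$. The {\bf gaps} of $S$ are
$g_k=j_k-j_{k-1}-1\ge0$ for $1\le k\le m$. For $X\subseteq[m]$, let
\[
\delta_X=\sum_{k\in X}(v-g_k)+\sum_{k\notin X}g_k .
\]
Let $\delta$ be the minimum of $\delta_X$ over the nonempty sets $X$ of even
size, with $\delta=\infty$ if $l=0$.
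\end{defn}

\begin{thm}\label{main}
Let $S\subsetneq[1,n-2]$.
\begin{enumerate}
\item If $g_k>v$ for some $k$, or if $\delta<\frac23(v+1)-l$, then $b_S(n)=0$.
\item If $g_k\le v$ for all $k$ and $\delta\ge v$, then $b_S(n)>0$.
\end{enumerate}
Moreover, there are infinitely many $(S,n)$ with $\delta=\frac23(v+1)-l$ and
$b_S(n)>0$, and infinitely many with all $g_k\le v$, $\delta=v-1$ and $b_S(n)=0$.
\end{thm}

When $(g_1,\dots,g_m)$ lies in the cube $[0,v]^m$, the number $\delta_X$ is its
$\ell^1$-distance from the vertex indexed by $X$. So positivity holds on the
cube with its nonzero even corners cut away, and it fails outside the cube. The
corners left undecided take up at most $2^l/(l+1)!$ of the volume. Note that
\begin{equation}\label{gapsum}
g_1+\dots+g_m=v+i-l .
\end{equation}
If $i\le l$, then $\delta\ge 2v-\sum g_k\ge v$, so the theorem contains the first
result of [HH] listed above. It also reaches much further. For instance, taking
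$l=2$ and $g_1=g_2=g_3=v$ gives positivity with $n=5v+7$ and $i=2v+2$.

The inequalities do not settle the range $\frac23(v+1)-l\le\delta<v$. There
Theorem~\ref{rule} still gives a necessary and sufficient condition, but one
that requires a search. Theorem~\ref{hard} shows that deciding whether
$b_S(n)>0$ is NP-complete. Hence no polynomial-time test settles the remaining
range unless $\mathrm P=\mathrm{NP}$.

Section 2 proves the counting rule. Sections 3 and 4 prove the two halves of
Theorem~\ref{main}, and Section 5 proves NP-completeness.

\section{Partitioning results}

In this section we encode orbits of chains by words, and we assign each orbit
to a facet of $\Delta(\Pi_n)/S_n$ by sorting the suffixes of its word. For words
$w,w'$ in the positive integers, write $w\preceq w'$ if $w\infty\le w'\infty$
lexicographically. The empty word is the largest word in this order. A nonempty
word with largest letter $M$ factors uniquely as
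\begin{equation}\label{factor}
w=w^1Mw^2M\cdots Mw^s,
\end{equation}
where the $w^t$ are possibly empty words in letters smaller than $M$.

\begin{defn}
The empty word is {\bf sorted}. A nonempty word is sorted if all the $w^t$ in
\eqref{factor} are sorted and $w^1\preceq\dots\preceq w^s$.
\end{defn}

For a permutation this is a local condition. Given a letter $x$, let $\lambda$
and $\rho$ be the longest factors of letters smaller than $x$ immediately to the
left and to the right of $x$. The permutation is sorted exactly when the
following holds at every $x$:
\begin{equation}\label{local}
\begin{gathered}
\text{if $\rho$ is nonempty, then $\lambda$ is nonempty}\\
\text{and begins with a smaller letter than $\rho$ does.}
\end{gathered}
\end{equation}
Up to reversal and complementation, these are the Andr\'e permutations of the
first kind of Foata and Sch\"utzenberger [FS].

For a permutation $\pi=\pi_1\cdots\pi_{n-1}$ of $[n-1]$, let $\hat\pi\in S_n$ be
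the cycle $(\pi_1,\dots,\pi_{n-1},n)$, and put
\[
D(\pi)=\{k\in[n-2]:\hat\pi(k)>\hat\pi(k+1)\}.
\]

\begin{thm}\label{rule}
For every $S\subseteq[n-2]$, the multiplicity $b_S(n)$ is the number of sorted
permutations $\pi$ of $[n-1]$ with $D(\pi)=S$. In particular, $b_S(n)>0$ if and
only if there is such a permutation.
\end{thm}

The second step of the proof is the standard description of suffix arrays
[KTV], a relative of the Gessel--Reutenauer bijection [GR]. The main point is
the third step.

\begin{proof}
For $T\subseteq[n-2]$, let $\kappa(x)=1+|\{t\in T:t<x\}|$. Say that a word has
{\bf type} $T$ if it is a rearrangement of $\kappa(1)\cdots\kappa(n-1)$.

{\it Step 1: $f_T$ is the number of sorted words of type $T$.}
A word $w_1\cdots w_{n-1}$ defines a weakly increasing sequence of partitions of
$[n]$ into intervals, the $k$th of which joins $p$ to $p+1$ when $w_p\le k$. If
$w$ has type $T$, the proper partitions in this sequence form a chain of support
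$T$. Every orbit of such chains arises, since $[n]$ can be reordered so that all
the blocks in a chain are intervals. The factors $w^t$ in \eqref{factor}
describe the restrictions of the sequence to the blocks of its $(M-1)$st
partition. So two words give isomorphic sequences exactly when they have the
same largest letter and their factors give the same multiset of isomorphism
classes. By induction on length, each class comes from exactly one sorted word.

{\it Step 2: suffixes.}
The $n$ nonempty suffixes of $w\infty$ are distinct. Let $\pi_p$ be the
lexicographic rank of the one starting in position $p$, so that $\pi_n=n$, and
put $\st(w)=\pi_1\cdots\pi_{n-1}$. We claim that $\st$ is a bijection from the
words of type $T$ to the permutations $\pi$ with $D(\pi)\subseteq T$.

If $w$ has type $T$, then $w_p=\kappa(\pi_p)$ for $p<n$, so $\st$ is injective.
When $w_p=w_q$, we have $\pi_p<\pi_q$ if and only if $\pi_{p+1}<\pi_{q+1}$. Thus
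$\hat\pi$ increases on each fiber of $\kappa$, which says that
$D(\pi)\subseteq T$. Conversely, suppose $D(\pi)\subseteq T$, and define
$w_p=\kappa(\pi_p)$ for $p<n$, with $w_n=\infty$ and $\pi_n=n$. If
$\pi_p<\pi_q$, then either $w_p<w_q$, or else $w_p=w_q$ and
$\pi_{p+1}<\pi_{q+1}$. Iterating shows that the suffix at $p$ precedes the
suffix at $q$. Hence $\st(w)=\pi$.

{\it Step 3: $w$ is sorted if and only if $\pi=\st(w)$ is sorted.}
We use induction on length. Factor $w$ as in \eqref{factor}, and factor $\pi$ at
the same positions as $\pi^1M_1\pi^2\cdots M_{s-1}\pi^s$. Put
$U_t=w^tM\cdots Mw^s\infty$. Then $M_t$ is the rank of $MU_{t+1}$, and the $M_t$
are the $s-1$ largest letters of $\pi$. If $\pi^t$ is nonempty, its first letter
is the rank of $U_t$.

In $w\infty$, the factor $w^t$ is followed by a letter larger than all of its
own. This has two consequences. First, $w^t\prec w^{t'}$ implies $U_t<U_{t'}$.
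Second, $\pi^t$ is order-isomorphic to $\st(w^t)$. By induction, then,
\eqref{local} holds at all letters of $\pi^t$ if and only if $w^t$ is sorted. It
remains to show that \eqref{local} holds at all the $M_t$ if and only if
$w^1\preceq\dots\preceq w^s$.

Suppose $w^1\preceq\dots\preceq w^s$. Then $U_t<U_{t+1}$ for all $t$, by
downward induction: if $w^t=w^{t+1}$, the comparison reduces to
$U_{t+1}<U_{t+2}$, or to $M<\infty$ when $t+1=s$. Therefore
$M_1<\dots<M_{s-1}$. At $M_t$ we have $\rho=\pi^{t+1}$, while $\lambda$ is the
whole prefix before $M_t$. If $\rho$ is nonempty, then so is $w^1$, and
\eqref{local} follows from $U_1<U_{t+1}$.

Suppose instead that $w^t\succ w^{t+1}$ for some $t$. Then $w^{t+1}$ is nonempty
and $U_t>U_{t+1}$, so either $t=1$ or $M_{t-1}>M_t$. At $M_t$ we therefore have
$\lambda=\pi^t$, while $\rho$ begins with $\pi^{t+1}$. Hence \eqref{local} fails.

The three steps show that $f_T$ counts the sorted $\pi$ with
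$D(\pi)\subseteq T$. The theorem now follows from \eqref{flag} by M\"obius
inversion.
\end{proof}

For $n=5$, the sorted permutations $1234$, $1324$, $1243$, $1342$, $1423$ have
$D(\pi)=\emptyset$, $\{2\}$, $\{3\}$, $\{2,3\}$, $\{1,3\}$, respectively.

Sundaram [Su2, Question 2.6] asked for a combinatorial description of the
refinement of $E_{n-1}$ by the numbers $b_S(n)$. She asked the same for the
refinement of $E_n$ by the multiplicities $b'_S(n)$ of the trivial
representation of $S_{n-1}\times S_1$ in $\beta_S$. Theorem~\ref{rule} gives
both. Indeed, $b'_S(n)=b_{S+1}(n+1)+b_{\{1\}\cup(S+1)}(n+1)$ by
[Su2, Proposition 2.8], where $S+1=\{s+1:s\in S\}$. So $b'_S(n)$ counts the
sorted permutations of $[n]$ with $D(\pi)-\{1\}=S+1$.

\begin{examp}\label{counter}
Let $n=10$ and $S=\{1,2,3,6,8\}$. The permutation $\pi=184592736$ is sorted, and
the values of $\hat\pi$ on $[9]$ are $8,7,6,5,9,10,3,4,2$. Hence $b_S(10)>0$.

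According to [HH, Theorem 3.3], there should then be a chain $x<y$ of support
$\{6,8\}$ such that the four blocks of $x$ are nontrivial and lie in distinct
orbits of its stabilizer. The block sizes of $x$ would be $2,2,2,4$ or
$2,2,3,3$, and blocks of equal size would have to lie in different blocks of
$y$. As $y$ has two blocks, each must be the union of a block of size $2$ and a
block of size $3$. But then the stabilizer exchanges the two blocks of $y$. So
no such chain exists.
\end{examp}

\section{Conditions under which $b_S(n)=0$}

The proof of [HH, Theorem 3.3] discards a chain as soon as its stabilizer moves
one of certain blocks of size two to another. However, the stabilizer acts on
the relevant homology group by the sign of its permutation of these blocks, so
only odd permutations cause cancellation. We begin by correcting this point.

\begin{defn}
Let $1\le d\le n-2$ and $J\subseteq[d+1,n-2]$. A chain $x_0<x_1<\dots<x_l$ of
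support $\{d\}\cup J$ is {\bf even} if $x_0$ has $d$ blocks of size two and
$n-2d$ blocks of size one, and the stabilizer of the chain induces only even
permutations of the blocks of size two. Let $c_d(J)$ be the number of orbits of
even chains of this support.
\end{defn}

From now on, {\bf pair} and {\bf singleton} always refer to blocks of $x_0$. Put
$x_{l+1}=\hat1$, and call the passage from $x_{k-1}$ to $x_k$ {\bf step} $k$.
The {\bf children} of a block of $x_k$ are the blocks of $x_{k-1}$ inside it. A
block is {\bf odd} if it contains an odd number of pairs. Two blocks of $x_k$
are {\bf isomorphic} if some bijection between them matches the restrictions of
$x_0,\dots,x_k$. The stabilizer of the chain is generated by transpositions
within pairs and by exchanges of two isomorphic children of a block. So, for
$x_0$ of the required shape,
\begin{equation}\label{test}
\text{the chain is even if and only if no block has two isomorphic odd children.}
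\end{equation}

The next lemma uses the Whitney homology method of [Su1]. It takes the place of
the spectral sequence in [HH].

\begin{lem}\label{whit}
For $d$ and $J$ as above,
\[
b_{[1,d-1]\cup J}(n)+b_{[1,d]\cup J}(n)=\sum_{T\subseteq J}(-1)^{|J-T|}c_d(T).
\]
In particular, if $b_{[1,d-1]\cup J}(n)>0$, then there is an even chain of
support $\{d\}\cup J$.
\end{lem}

\begin{proof}
By \eqref{flag},
\[
\sum_{T\subseteq J}\bigl(\beta_{[1,d-1]\cup T}+\beta_{[1,d]\cup T}\bigr)
=\sum_{U\subseteq[1,d-1]}(-1)^{d-1-|U|}\alpha_{U\cup\{d\}\cup J}.
\]
By the Hopf trace formula, the right side is a direct sum over the orbits of
chains $C=(x_0<\dots<x_l)$ of support $\{d\}\cup J$. The summand for $C$ is
induced from the action of the stabilizer of $C$ on the top homology $H$ of the
open interval $(\hat0,x_0)$.

The stabilizer contains the symmetric groups of the blocks $B$ of $x_0$. Their
product acts on $H$ as on the tensor product of the top homologies of the
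lattices $\Pi_{|B|}$. The top homology of $\Pi_s$ has no invariants for $s\ge3$
[St], so $H$ has none unless all $|B|\le2$. In that case $[\hat0,x_0]$ is the
Boolean lattice on the pairs, and $H$ is the sign character of the action on the
pairs. By Frobenius reciprocity, taking invariants gives
\[
\sum_{T\subseteq J}\bigl(b_{[1,d-1]\cup T}(n)+b_{[1,d]\cup T}(n)\bigr)=c_d(J).
\]
This proves the last assertion, and M\"obius inversion gives the first.
\end{proof}

Let an even chain have $u=n-2d$ singletons. We claim that every block containing
no singleton is a pair. By induction, the children of such a block are pairs,
and by \eqref{test} there is only one of them. Likewise, every block has at most
one child which is a pair.

For a block $B$ of $x_h$, let $u(B)$ be the number of singletons in $B$. For
$1\le k\le h$, let $a_k(B)$ be the number of blocks of $x_{k-1}$ in $B$ minus
the number of blocks of $x_k$ in $B$. Each block has at most one child without a
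singleton, so
\begin{equation}\label{basic}
a_k(B)\le\#\{\text{blocks of $x_{k-1}$ in $B$ containing a singleton}\}\le u(B).
\end{equation}
In particular, no step of an even chain raises the rank by more than $u$.

Now we prove Theorem~\ref{main}(1), with a stronger bound at the corners that
involve the last gap.

\begin{thm}\label{vanish}
Suppose $b_S(n)>0$. Then $g_k\le v$ for all $k$, and
$\delta_X\ge\frac23(v+1)-l$ for every nonempty $X\subseteq[m]$ of even size. If
in addition $m\in X$, then $\delta_X\ge v+2-l-\sqrt{2v+2}$.
\end{thm}

\begin{proof}
Lemma~\ref{whit}, with $d=i+1$, gives an even chain of support
$\{j_0,\dots,j_l\}$. It has $u=v+1$ singletons, and step $k$ raises the rank by
$a_k=g_k+1$. Thus $g_k\le v$ by \eqref{basic}.

Let $p<q$ be the two largest elements of $X$, and let $N$ be the number of
blocks of $x_q$, so that $\sum_{k>q}a_k=N-1$. Put
\[
\eta=\sum_{k\in X}(u-a_k)+\sum_{k\notin X}a_k=\delta_X+m-|X|\le\delta_X+l-1 .
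\]
Let $\mathcal B$ be the set of blocks of $x_{q-1}$ that contain a singleton. By
\eqref{basic}, we have $|\mathcal B|\ge a_q$, and for $B\in\mathcal B$ the
integer
\[
\eta(B)=\sum_{k\in X,\ k<q}\bigl(u(B)-a_k(B)\bigr)+\sum_{k\notin X,\ k<q}a_k(B)
\]
is a sum of nonnegative terms. Call $B$ {\bf full} if $\eta(B)=0$, and let $F$
be the number of full blocks. Since
$\sum_{B\in\mathcal B}\eta(B)=\eta-(u-a_q)-(N-1)$, we get
\begin{equation}\label{full}
F\ge|\mathcal B|-\sum_{B\in\mathcal B}\eta(B)\ge u-\eta+N-1 .
\end{equation}

Let us describe a full block $B$ with $u(B)=s$. Since $a_k(B)=0$ for $p<k<q$, it
is already a block of $x_p$. Since $a_p(B)=s$, it has $s+1$ children in
$x_{p-1}$. These must be one pair and $s$ blocks with one singleton each. At a
step $k<p$, each of the $s$ blocks containing these singletons can only acquire
one pair. All of them do so if $k\in X$, and none does if $k\notin X$. Hence $B$
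is determined up to isomorphism by $s$. It contains $s(|X|-2)+1$ pairs, so it is
odd.

By \eqref{test}, the full children of one block of $x_q$ have distinct values of
$s$. If the $N$ blocks of $x_q$ have $F_1,\dots,F_N$ full children, it follows
that
\[
\sum_{r=1}^N\binom{F_r+1}{2}\le u .
\]
For every integer $t$ we have $\binom{t+1}2\ge3(t-1)$, because
$(t-2)(t-3)\ge0$. So $F-N\le u/3$, and \eqref{full} gives
$\eta\ge\frac23u-1$. If $q=m$, then $N=1$ and $F\le\sqrt{2u}$, so \eqref{full}
gives $\eta\ge u-\sqrt{2u}$. Both bounds on $\delta_X$ follow.
\end{proof}

The next two examples prove the last sentence of Theorem~\ref{main}.

\begin{examp}
Let $N\ge2$, $n=14N$, $d=4N$, $J=\{10N,13N\}$ and $S=[1,d-1]\cup J$. Then
$v=6N-1$, the gaps are $6N-1$, $3N-1$, $N-2$, and
$\delta=4N-2=\frac23(v+1)-l$. Let $x_1$ have $N$ blocks of each of the sizes
$2,3,4,5$, each containing one pair. Let each block of $x_2$ have one child of
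each size. This chain is even, so $c_d(J)>0$.

By \eqref{basic}, $c_d(\emptyset)=c_d(\{13N\})=0$. Also $c_d(\{10N\})=0$, since
the $4N$ pairs would lie in blocks of distinct sizes, and this needs
$\binom{4N}2>6N$ singletons. Finally, $b_{[1,d]\cup J}(n)=0$ by
Theorem~\ref{vanish}, as the first gap is too large. Lemma~\ref{whit} now gives
$b_S(n)=c_d(J)>0$.
\end{examp}

\begin{examp}
Let $S=\{1,2,5\}$ and $n\ge8$. Then $v=n-7$, the gaps are $1$ and $v$, and
$\delta=v-1$. In an even chain of support $\{3,5\}$, the three pairs would lie
in blocks of $x_1$ of distinct sizes. This forces $x_1$ to have rank at least
$6$. So $b_S(n)=0$, as was shown in [Su1].
\end{examp}

\section{Conditions under which $b_S(n)>0$}

To prove Theorem~\ref{main}(2), we average a cycle over $S_n$ and show that it
survives. Our cycles are rank-selected versions of the Boolean cycles of
Bj\"orner [Bj]. Hersh and Sundaram [HS] use cycles of this kind to construct
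bases.

Assume $l\ge1$, and let $d=i+1$ and $u=v+1$. Let
$\varepsilon_1,\dots,\varepsilon_{n-1}$ be the edges of a tree on $[n]$. Let
$y_r$ be the partition into the components of
$\{\varepsilon_1,\dots,\varepsilon_r\}$, and put $x_k=y_{j_k}$. The edges of step
$k$ are the $g_k+1$ edges $\varepsilon_r$ with $j_{k-1}<r\le j_k$. The
{\bf profile} at $y_r$ of a later edge is the multiset of sizes of the two blocks
of $y_r$ that it joins.

\begin{lem}\label{tree}
Suppose that the following two conditions hold.
\begin{enumerate}
\item The chain $x_0<\dots<x_l$ is even, and each nontrivial block of $x_1$
contains exactly one pair.
\item For $1\le k<k'\le m$, the last edge of step $k$ and the first edge of step
$k'$ have different profiles at $y_{j_k-1}$.
\end{enumerate}
Then $b_S(n)>0$.
\end{lem}

\begin{proof}
Let $K$ be the group of permutations of $[n-1]$ generated by the transpositions
$(s,s+1)$ for $s\in S$. It preserves $[d]$, since $d\notin S$. For
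$\sigma\in K$, let $C_\sigma$ be the chain of support $S$ whose element of rank
$s$ is the partition into the components of
$\{\varepsilon_{\sigma(1)},\dots,\varepsilon_{\sigma(s)}\}$. The chains
$C_\sigma$ and $C_{\sigma\circ(s,s+1)}$ differ only at rank $s$. Therefore
\[
z=\sum_{h\in S_n}\sum_{\sigma\in K}\operatorname{sgn}(\sigma)\,hC_\sigma
\]
is an invariant cycle of top dimension. We show that $hC_\sigma=C_{\rm id}$
forces $\sigma$ to be even. Then $C_{\rm id}$ has a positive coefficient in $z$,
and so $b_S(n)>0$.

Suppose $hC_\sigma=C_{\rm id}$ and $\sigma$ moves some $r>d$. Take $r$ minimal,
and let $r'=\sigma(r)$. Then $r'>r$ and $[r,r'-1]\subseteq S$. So
$\varepsilon_r$ is the last edge of a step, and $\varepsilon_{r'}$ is the first
edge of a later step. The elements of rank $r$ in $C_{\rm id}$ and $C_\sigma$
arise from $y_{r-1}$ by adding $\varepsilon_r$ and $\varepsilon_{r'}$,
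respectively. By (2) they have different multisets of block sizes, a
contradiction.

Thus $\sigma$ permutes only $[d]$. It follows that $h$ fixes $x_1,\dots,x_l$,
and that $h\varepsilon_{\sigma(r)}=\varepsilon_r$ for $r<d$. The pairs are the
edges $\varepsilon_1,\dots,\varepsilon_d$. Let $B_r$ be the block of $x_1$
containing $\varepsilon_r$. By (1), the nontrivial blocks of $x_1$ are the
distinct blocks $B_1,\dots,B_d$. We have $hB_{\sigma(r)}=B_r$ for $r<d$, and
hence also for $r=d$. After composing $h$ with a permutation of $B_d$, we may
assume $h\varepsilon_{\sigma(d)}=\varepsilon_d$. Now $h$ stabilizes the even
chain and induces $\sigma^{-1}$ on its pairs. So $\sigma$ is even.
\end{proof}

Next we explain the role of the inequalities $\delta_X\ge v$. They are, up to
scaling, the inequalities of the parity polytope [Je].

\begin{lem}\label{sets}
Suppose that $g_k\le v$ for all $k$, that $\delta\ge v$, and that $i\ge l$. Then
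there are sets $Y_1,\dots,Y_v\subseteq[m]$, with each $k$ in exactly $g_k$ of
them, such that at most one has even size. A set of even size among them can be
taken to be nonempty and not of the form $[1,r]$.
\end{lem}

\begin{proof}
Choose $v$ sets, with each $k$ in exactly $g_k$ of them, so that as few as
possible have even size. If two of the even sets were different, moving one
element from one to the other would make both odd. So all the even sets equal
one set $X$. We are done if there are none.

Otherwise, we have $\sum_t|Y_t\triangle X|=\delta_X\ge v$. For $X=\emptyset$
this inequality comes from \eqref{gapsum}. One of the $v$ terms is zero, so
another term $|Y\triangle X|$ is at least $2$. Then $Y$ has odd size, so
$Y\triangle X$ contains three elements $k_1<k_2<k_3$. We may take any two of
them and move each between $Y$ and one copy of $X$, without changing any parity.
This alters that copy of $X$. By minimality and the first paragraph, there is
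therefore only one even set.

The set $X$ and its three alterations meet $\{k_1,k_2,k_3\}$ in all four subsets
of one parity. So one of them meets it in $\{k_2\}$ or in $\{k_1,k_3\}$. That
one is nonempty and not of the form $[1,r]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
If $l=0$, then \eqref{gapsum} forces $i=0$, and $b_\emptyset(n)=1$. Assume
$l\ge1$. Let $\varepsilon_1,\dots,\varepsilon_d$ be disjoint edges. We describe
the other edges as a tree on the $d$ pairs and $u$ singletons, where either
point of a pair may serve as an endpoint.

{\it Case 1: $i\le l$.} Arrange the singletons and pairs in a path, with all
singletons to the left of all pairs. Grow an interval of the path, starting from
the rightmost singleton. For $k\le d$, the first edge of step $k$ adds the next
pair on the right. Every other edge adds the next singleton on the left. This is
possible because $d\le m$.

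Only the growing interval has more than one child. Its only possible odd
children are one pair and the previous interval, which contains a singleton. So
the chain is even, and condition (1) of Lemma~\ref{tree} holds. When the
interval has size $s$, an unused edge at its left end has profile $\{s,1\}$, and
one at its right end has profile $\{s,2\}$. All other unused edges have profile
$\{1,1\}$ or $\{2,2\}$. Either $s\ge3$, or $s=1$ and the next edge is on the
right. In both cases no other unused edge shares the profile of the next edge,
so (2) holds.

{\it Case 2: $i>l$.} Take $Y_1,\dots,Y_v$ from Lemma~\ref{sets}, and call the
singletons $z_0,\dots,z_v$. Attach to $z_0$ a path through $m$ pairs, and make
its $k$th edge the first edge of step $k$. Call these the trunk edges. For
$Y_t=\{k_1<\dots<k_s\}$, attach to $z_t$ a path through $s-1$ new pairs, and put
its successive edges in steps $k_1,\dots,k_{s-1}$. Put the edge $z_tz_0$ in step
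$k_s$. Within each step, order the edges after the first arbitrarily. Step $k$
now has $g_k+1$ edges. By \eqref{gapsum}, we have used $m+\sum g_k-v=d$ pairs.

At any stage, a block is either a pair, or the {\bf trunk}, which contains
$z_0$, or a {\bf branch}, which contains one $z_t$ with $t\ge1$ and has odd
size. The trunk has size at least $2k+1$ once the first edge of step $k$ has
been added.

Each nontrivial block of $x_1$ contains exactly one pair. The children of a
branch are a branch and at most one pair, and these are not isomorphic. The
children of the trunk of $x_k$ are the previous trunk, one pair, and the
branches with $\max Y_t=k$. Such a branch contains $|Y_t|-1$ pairs, so at most
one of them is odd. For that one we have $2\le|Y_t|\le k-1$, since
$Y_t\ne[1,k]$, and so its size is at most $2k-3$. The previous trunk has size at
least $2k-1$. Neither is isomorphic to a pair, as both contain singletons. Hence
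(1) holds by \eqref{test}.

For (2), let $s$ be the size of the trunk just before the last edge
$\varepsilon$ of step $k$ is added. Note that $s\ne2$. If $g_k=0$, then
$\varepsilon$ is a trunk edge with profile $\{s,2\}$, and all later trunk edges
have profile $\{2,2\}$. If $g_k>0$, then $s\ge2k+1$, and each later trunk edge
has profile $\{s,2\}$ or $\{2,2\}$. In this case $\varepsilon$ joins a branch of
odd size $s'\le2k-1$ to a pair or to the trunk. Its profile is $\{s',2\}$ or
$\{s',s\}$, which differs from both. So (2) holds, and Lemma~\ref{tree}
completes the proof.
\end{proof}

\section{Ribbon shapes and the remaining rank sets}

Finally we show that the corners left by Theorem~\ref{main} contain a hard
problem. We work on the face $g_m=v$ of the cube, where $\max S=2i+1$, and first
express $b_S(n)$ there in terms of ribbon Schur functions $r_\gamma$.

For $D\subseteq[i-1]$, let $\co(D)$ be the composition of $i$ whose proper
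partial sums form $D$, and let $\bar D=[i-1]-D$. We use the following standard
facts [Ge]. The function $r_\gamma$ is Schur positive, and
\begin{equation}\label{rib}
r_{\co(D)}=\sum_{E\subseteq D}(-1)^{|D-E|}h_{\co(E)}
=\sum_{E\subseteq\bar D}(-1)^{|\bar D-E|}e_{\co(E)} .
\end{equation}
The product $r_\gamma r_{\gamma'}$ is the sum of two ribbon functions. One is
indexed by the concatenation of $\gamma$ and $\gamma'$, and the other is
obtained from this by adding together the two parts that meet.

Fix $u\ge1$, and let $S_u$ permute the coordinates of $\mathbb C^u$. Let $\phi$
be the linear functional on symmetric functions that sends $s_\lambda$ to the
dimension of the $S_u$-invariants in the Schur module $\mathbb S_\lambda
\mathbb C^u$. It is nonnegative on Schur positive functions. In a tensor product
of exterior and symmetric powers of $\mathbb C^u$, the group $S_u$ permutes the
monomial basis up to sign. An orbit contributes one invariant if no element of
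its stabilizer acts by $-1$, and contributes none otherwise. This gives two
counts, in which $\mathbb N=\{0,1,2,\dots\}$.
\begin{enumerate}
\item[(a)] $\phi(e_{a_1}\cdots e_{a_p})$ counts the multisets of $u$ subsets of
$[p]$ in which each $k$ lies in $a_k$ members and no set of odd size is
repeated.
\item[(b)] $\phi(e_Mh_{\rho_1}\cdots h_{\rho_p})$ counts the ways to choose a set
of $M$ distinct vectors in $\mathbb N^p$ and a multiset of $u-M$ vectors in
$\mathbb N^p$, with total sum $\rho$.
\end{enumerate}

\begin{thm}\label{face}
Let $i,u\ge1$, $D\subseteq[i-1]$, $n=2i+2+u$ and
\[
S=[1,i]\cup\{i+1+t:t\in\bar D\}\cup\{2i+1\}.
\]
Then $b_S(n)=\phi(r_{\co(D)})$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{whit} with $d=i+1$ and $J=S-[1,i]$. We have
$b_{[1,d]\cup J}(n)=0$. This is Hanlon's theorem if $[1,d]\cup J$ is an
interval. Otherwise it follows from Theorem~\ref{vanish}, since the last gap of
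that set is $u-1$ while its parameter $v$ is at most $u-3$.

Let $T\subseteq J$. If $2i+1\notin T$, the last step would raise the rank by
more than $u$, so $c_d(T)=0$. Otherwise write
$T=\{i+1+t:t\in E\}\cup\{2i+1\}$ with $E\subseteq\bar D$. In an even chain of
support $\{d\}\cup T$, the element of rank $2i+1$ has $u+1$ blocks. These must
be one pair and $u$ blocks with one singleton each. Each of the latter is
determined up to isomorphism by the set of steps at which it acquires a pair. By
\eqref{test}, evenness means exactly that no such set of odd size is repeated.
So $c_d(T)=\phi(e_{\co(E)})$ by (a), and the theorem follows from \eqref{rib}.
\end{proof}

Recall that $b_S(n)$ is independent of $n$ once $n>2\max S$ [St].

\begin{thm}\label{hard}
It is NP-complete to decide whether $b_S(n)>0$, where $S$ is given as a binary
string of length $n-2$. This remains true when $n>2\max S$.
\end{thm}

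The choice of weights in the proof is taken from the work of Deza, Levin, Meesum
and Onn on degree sequences of hypergraphs [DLMO]. Fischer and Ikenmeyer [FI]
use a related passage to point sets with prescribed sums for plethysm
coefficients.

\begin{proof}
The problem is in NP by Theorem~\ref{rule}. We reduce from the NP-complete
problem {\sc 3-Partition} [GJ]. Its input consists of positive integers
$s_1,\dots,s_p$, where $p=3q$, with sum $qB$. It asks whether $[p]$ can be
partitioned into triples, each of which has $\sum s_k=B$.

Put $\omega_k=3s_k-B$. Then $\omega\cdot\mathbf1=0$, where
$\mathbf1=(1,\dots,1)$. Let the {\bf degree} of a vector be the sum of its
coordinates. Let $L$ be the set of vectors in $\mathbb N^p$ of degree at most
$2$, and let $P$ be the set of those $x$ of degree $3$ with $\omega\cdot x>0$.
Put
\[
M=|L|+|P|+q,\qquad \rho=\mathbf1+\sum_{x\in L\cup P}x .
\]
The degree of $\rho$ is the total degree of $L$ plus $3(M-|L|)$. Therefore:
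\begin{enumerate}
\item[($*$)] Any $M$ distinct vectors in $\mathbb N^p$ have total degree at least
$\deg\rho$. Equality holds only if they include $L$ and all the others have
degree $3$.
\end{enumerate}
Let $i=M+\deg\rho$ and $u=2i+1$.

We first claim that $\phi(e_Mh_\rho)$ is the number of solutions of the given
instance. By ($*$), the multiset in (b) consists of zero vectors. The set in (b)
consists of $L$ together with a set $A$ of vectors of degree $3$ whose sum is
$\mathbf1+\sum_{x\in P}x$. Taking the inner product with $\omega$ gives
$\sum_{x\in A}\omega\cdot x=\sum_{x\in P}\omega\cdot x$. This forces $A$ to
contain $P$ and to contain no $x$ with $\omega\cdot x<0$. So $A-P$ consists of
vectors of degree $3$, orthogonal to $\omega$, with sum $\mathbf1$. Such sets of
vectors are precisely the solutions, and each solution arises once. This proves
the claim.

Next, let $\rho'$ be a proper coarsening of the composition $\rho$. It has
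$p'<p$ parts, and a subset of $\mathbb N^{p'}\subset\mathbb N^p$ cannot contain
$L$. So $\phi(e_Mh_{\rho'})=0$ by (b) and ($*$). By \eqref{rib}, it follows that
$\phi(e_Mr_\rho)=\phi(e_Mh_\rho)$.

Now $e_Mr_\rho=r_{(1^M,\rho)}+r_\gamma$, where
$\gamma=(1^{M-1},\rho_1+1,\rho_2,\dots,\rho_p)$. The function $r_{(1^M,\rho)}$ is
one of the ribbon summands of $e_{M+1}h_{\rho_1-1}h_{\rho_2}\cdots h_{\rho_p}$.
By (b) and ($*$), $\phi$ vanishes on this product, and hence on each of its
ribbon summands. We conclude that $\phi(r_\gamma)$ is the number of solutions.

Since $\gamma$ is a composition of $i$, Theorem~\ref{face} gives a set $S$ with
$b_S(n)=\phi(r_\gamma)$. Here $n=4i+3>2\max S$. Finally, $n=O(p^3)$, and $S$ can
be computed in polynomial time.
\end{proof}

\end{document}
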